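\documentclass[aps,prb,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Finite-cluster solver for the two-dimensional quantum Heisenberg antiferromagnet with a proven error below surface order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove error bounds for cluster calculations on the spin-$S$ Heisenberg antiferromagnet on a square lattice. The ground-state energies of three symmetric open squares of side at most $L$ determine the energy per bond of the infinite lattice with an error $O(L^{-2}\ln^2L)$. The same rate holds for a single periodic cluster. The best earlier guarantee known to us is the surface estimate $O(L^{-1})$. Our constants are explicit and uniform in the ratio of the two lattice couplings, and in that class the exponent 2 is optimal. We also show that the central block of a cluster reproduces the spontaneous staggered magnetization in any vanishing staggered field $h\gg L^{-2}\ln L$, whereas the surface estimate requires $h\gg L^{-1}$. The proofs rest on an inequality that bounds the interaction between two sets of pinned spins by the electrical conductance between them.
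\end{abstract}
\maketitle

\section{Introduction}

Much of what is known quantitatively about two-dimensional quantum magnets comes from finite clusters. Such a calculation has two errors, one made in solving the cluster and one made in letting the cluster stand for the infinite lattice. Exact diagonalization removes the first. The second is hard to control in a gapless system, where the influence of the boundary decays slowly.

Sinitsyn, Bostrem and Ovchinnikov \cite{SBO}, building on work of Lin and Campbell \cite{LC}, proposed to reduce this error by measuring at the centre of the cluster. They grow the cluster shell by shell around one spin and classify its states by total spin and by the lattice point group. For the spin-1/2 antiferromagnet on a square lattice, 17 sites gave an energy per bond $\varepsilon=-0.3304J$ and a staggered magnetization $0.305$. The scheme has no error bound and no proof of convergence. Its successive values of $\varepsilon/J$, which are $-0.375$, $-0.3442$, $-0.30925$ and $-0.3304$, are not monotonic.

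The most precise numbers now come from quantum Monte Carlo (QMC) on periodic $L\times L$ clusters. Sandvik \cite{Sandvik} finds the energy per site $e=2\varepsilon=-0.669441857(7)J$ and the magnetization $m_s=0.307447(2)$. The extrapolation uses a leading energy correction proportional to $L^{-3}$. This law follows from effective field theory \cite{NZ,HN} and fits the data, but it has not been proved for the lattice Hamiltonian. Semidefinite programming gives certified intervals, whose width is known once the computation has been done \cite{Wang,FFS}. It has recently led to a proof of N\'eel order for $S=1/2$ \cite{Chadha}. The best \emph{proven rate} of convergence in the side $L$ of a cluster is still, to our knowledge, the surface-to-volume ratio $O(L^{-1})$. This is the guarantee for Anderson's bound \cite{Anderson}, as worked out by Eisert \cite{Eisert}.

Another line of work starts from the Lee-Yang theorem for quantum spins \cite{Asano,SF,Wong}. Rayudu and Takahashi \cite{RT} and Bravyi \emph{et al.} \cite{BGLW} proved that a staggered field $h$ opens a gap at least proportional to $h$. They obtained efficient quantum algorithms for the energy of a given finite graph, and Wei \cite{Wei} obtained classical approximation schemes. Such a gap bounds the correlation length by $O(1/h)$ \cite{HK}; see Ref.~\cite{FR} for the classical counterpart. This is useful only for $h\gg 1/L$. Since the field itself shifts the energy per site by an amount of order $h$, the gap alone does not improve the rate $L^{-1}$.

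Here we prove a rate that is quadratically better, up to logarithms. We keep the symmetric clusters centred on a spin and change the quantity that is measured. Let $E_n$ be the ground-state energy of the open $n\times n$ square. For every spin $S$ and every integer $k\ge2$ we show that
\begin{equation}
\left|\frac{E_{3k+1}-2E_{2k+1}+E_{k+1}}{4k^2}-\varepsilon\right|
\le 14\,JS(S+1)\,\frac{\ln^2(48Sk^2)+4}{k^2}.
\label{main}
\end{equation}
A similar bound holds for one periodic cluster, Eq.~(\ref{torus}). The magnetization of a central block has an error $O(\ln L/hL^2)$, Eq.~(\ref{mag}). No gap, long-range order or spin-wave description is assumed.

Several ingredients are borrowed. Differences of cluster energies and pinning fields are standard numerical devices \cite{Enting,WC,SW}. Our proof that the partition function has no zeros uses Asano's contraction method \cite{Asano,SF,Wong}. Lee-Yang theorems with complex transverse fields, and their use for correlation inequalities of classical rotators, go back to Dunlop \cite{Dunlop}; see also Ref.~\cite{LS}. Our sign argument adapts the Rayleigh property of stable polynomials \cite{COSW,Branden}, and the twist estimate is of Mermin-Wagner type \cite{MW}. The new step is to combine these into a bound on the interaction of two boundaries, Eq.~(\ref{cond}), and to derive the finite-size laws from it.

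Section II develops the formalism for a bipartite cluster. Section III applies it to the square lattice, and Sec.~IV lists what is gained and what remains open. The longer derivations are in Appendices A--E.

\section{Bipartite Heisenberg spin-$S$ system}

\subsection{Pinned states and their energies}

Take any finite bipartite cluster in which each site has at most four neighbours. Let $\eta_i=\pm1$ label the sublattices. The Hamiltonian is
\begin{equation}
H=\sum_{\langle ij\rangle}J_{ij}\,\vec S_i\cdot\vec S_j-\sum_ih_i\eta_iS_i^z,
\qquad 0\le J_{ij}\le J,\quad h_i\ge0 .
\label{H}
\end{equation}
Each bond term has norm at most
\[
\kappa=JS(S+1).
\]
The operator $n_i=S-\eta_iS_i^z$ has eigenvalues $0,1,\dots,2S$. For a set of sites $A$ put $n_A=\sum_{i\in A}n_i$. We say that $A$ is \emph{pinned} in the states with $n_A=0$, and we denote the lowest expectation value of $H$ among these states by $E[A]$.

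If site $i$ is pinned, the bond $\langle ij\rangle$ reduces to the one-site term $-J_{ij}S\eta_jS_j^z$. Pinning therefore cuts the bonds at $A$. Up to a constant, it leaves a Hamiltonian of the form (\ref{H}) on the other sites.

For disjoint sets $A$ and $B$ define the interaction energy and the conductance,
\begin{align}
U(A,B)&=E[A\cup B]-E[A]-E[B]+E[\emptyset],\\
C(A,B)&=\min\Big\{\sum_{\langle ij\rangle}(f_i-f_j)^2:\ f=0\text{ on }A,\ f=1\text{ on }B\Big\}.
\end{align}
Our basic result is that, for every $R\ge1$,
\begin{equation}
|U(A,B)|\le\kappa\left[C(A,B)\ln^2(48SR^2)+\frac{2(|A|+|B|)}{R}\right].
\label{cond}
\end{equation}

To derive it we first work at inverse temperature $\beta$. Add a transverse term $-\sum_ih_i'\eta_iS_i^x$ to $H$, put $\Phi=\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta H}$, and define at $h'=0$
\[
\chi^\parallel_{ij}=\frac{\partial^2\Phi}{\partial h_i\partial h_j},\qquad
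\chi^\perp_{ij}=\frac{\partial^2\Phi}{\partial h_i'\partial h_j'} .
\]
The transverse susceptibility dominates the longitudinal one for all $i$ and $j$ (see Appendices A and B),
\begin{equation}
|\chi^\parallel_{ij}|\le\chi^\perp_{ij}.
\label{dom}
\end{equation}
Rotational symmetry in turn limits the transverse susceptibility. For any real numbers $f_i$ (see Appendix C),
\begin{equation}
\sum_{i<j}h_ih_j\,\chi^\perp_{ij}\,(f_i-f_j)^2\le\kappa\sum_{\langle ij\rangle}(f_i-f_j)^2 .
\label{twist}
\end{equation}
The left sum runs over all pairs of sites, and by Eq.~(\ref{dom}) its terms are nonnegative. Choose the $f$ that defines $C(A,B)$ and keep only the pairs joining $A$ to $B$. This gives
\begin{equation}
\sum_{i\in A}\sum_{j\in B}h_ih_j\,|\chi^\parallel_{ij}|\le\kappa\,C(A,B).
\label{flux}
\end{equation}

We now switch the pinning on gradually. Let $g(s,t)$ be the ground-state energy of $H+sn_A+tn_B$ for $s,t\ge0$. An infinite argument means that the corresponding set is pinned. Apart from a constant, the added terms raise the fields by $s$ on $A$ and by $t$ on $B$. With $h=\min_ih_i$, Eq.~(\ref{flux}) bounds the modulus of the mixed derivative $\partial_s\partial_t$ of the free energy by $\kappa C(A,B)/[(h+s)(h+t)]$. We integrate over a rectangle and then let $\beta\to\infty$:
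\begin{equation}
|g(s',t')-g(s',t)-g(s,t')+g(s,t)|\le\kappa\,C(A,B)\,\ln\frac{h+s'}{h+s}\,\ln\frac{h+t'}{h+t}.
\label{rect}
\end{equation}
Here $s\le s'$ and $t\le t'$, and both denominators are assumed positive.

The logarithms can be cut off at $s_-=\kappa/(2SR)$ and $s_+=24\kappa R$. For all $0\le t\le\infty$ (see Appendix D),
\begin{equation}
0\le g(s_-,t)-g(0,t)\le\frac{\kappa|A|}{R},\qquad
0\le g(\infty,t)-g(s_+,t)\le\frac{\kappa|A|}{R}.
\label{cut}
\end{equation}
The same holds in the second argument with $|B|$ in place of $|A|$. In
\[
U(A,B)=g(\infty,\infty)-g(\infty,0)-g(0,\infty)+g(0,0)
\]
replace $\infty$ by $s_+$ in the first argument. Two terms of opposite sign change, so by Eq.~(\ref{cut}) the total changes by at most $\kappa|A|/R$. Replacing $0$ by $s_-$ costs the same. The two replacements in the second argument cost at most $\kappa|B|/R$ each. The resulting expression is bounded by Eq.~(\ref{rect}), in which each logarithm is at most $\ln(s_+/s_-)=\ln(48SR^2)$. This proves Eq.~(\ref{cond}).

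\subsection{Lengthening the cluster}

Consider a strip of identical columns, each an open chain or an even ring of $W$ sites. The coupling is $J_1$ between columns and $J_2$ within them, with $0\le J_1,J_2\le J$. The staggered field $h\ge0$ is uniform.

For a strip with columns $0,1,\dots,\ell$, let $E_{ff}(\ell)$, $E_{fp}(\ell)$ and $E_{pp}(\ell)$ be the lowest energies with none, one or both of the end columns pinned. The constant energy of a pinned end column, from its own bonds and fields, is counted with weight $1/2$. With this convention the energies on the two sides of a pinned column add. They do not depend on the position or direction of the strip, because a global spin rotation reverses all the $\eta_i$. Let $E_r(L)$ be the energy of an even number $L\ge4$ of columns closed into a ring.

Two columns at distance $\ell\ge1$ in an open strip have $C\le W/\ell$, as a linear $f$ shows. With $R=\ell$, Eq.~(\ref{cond}) gives $|U|\le W\Delta(\ell)$, where
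\begin{equation}
\Delta(\ell)=\frac{\kappa}{\ell}\left[\ln^2(48S\ell^2)+4\right].
\end{equation}
This function tends to zero. It is also nonincreasing, since $d\ln\Delta/d\ln\ell=4\xi/(\xi^2+4)-1\le0$ with $\xi=\ln(48S\ell^2)$.

Pin the columns $x$ and $x+\ell$ of a free strip of length $x+\ell+y$, where $x,y\ge0$. The energies $E_{fp}(x)$ and $E_{fp}(y)$ of the outer pieces cancel in $U$, and we obtain
\[
|E_{ff}(\ell+x+y)-E_{fp}(\ell+x)-E_{fp}(\ell+y)+E_{pp}(\ell)|\le W\Delta(\ell).
\]
Combine the cases $(x,y)$, $(x,0)$, $(0,y)$ and $(0,0)$ with signs $+,-,-,+$. All pinned energies drop out. The function $F(x)=E_{ff}(\ell+x)-E_{ff}(\ell)$ therefore satisfies
\begin{equation}
|F(x+y)-F(x)-F(y)|\le D,\qquad D=4W\Delta(\ell).
\label{add}
\end{equation}
Thus $F+D$ is subadditive and $F-D$ is superadditive. By Fekete's lemma $F(x)/x$ has a limit $\gamma$, and $F(x)-D\le\gamma x\le F(x)+D$. The number $\gamma$ is the energy per column of the infinite strip. We have shown that
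\begin{equation}
|E_{ff}(\ell+x)-E_{ff}(\ell)-\gamma x|\le4W\Delta(\ell)\qquad\text{for all }x\ge0 .
\label{grow}
\end{equation}

To treat the ring, pin the same two columns in a strip whose ends are already pinned. For $x,y\ge1$ this gives
\[
|E_{pp}(\ell+x+y)-E_{pp}(\ell+x)-E_{pp}(\ell+y)+E_{pp}(\ell)|\le W\Delta(\ell),
\]
and the left side vanishes if $x=0$ or $y=0$. The argument following Eq.~(\ref{add}) now yields $|E_{pp}(2\ell)-E_{pp}(\ell)-\gamma\ell|\le W\Delta(\ell)$. The slope $\gamma$ is the same, because the end conditions change the energy by an amount bounded independently of the length.

Two opposite columns of a ring of length $2\ell$ have $C\le2W/\ell$. Hence Eq.~(\ref{cond}) gives $|E_r(2\ell)-2E_{pp}(2\ell)+2E_{pp}(\ell)|\le2W\Delta(\ell)$. The last two estimates together give
\begin{equation}
|E_r(L)-\gamma L|\le4W\Delta(L/2).
\label{ring}
\end{equation}

\section{Application: antiferromagnet on a square lattice}

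Let $E(\ell,w)$ be the ground-state energy of the open rectangle with $(\ell+1)\times(w+1)$ sites. Cutting one bond changes an energy by at most $\kappa$. By this usual surface estimate, the energy per site tends to one limit $e$ as both sides grow, in either order and with open or periodic boundaries. At $h=0$ the energy per bond is $\varepsilon=e/2$.

Put $\gamma_1(w)=\lim_{\ell\to\infty}E(\ell,w)/\ell$ and $\gamma_2(\ell)=\lim_{w\to\infty}E(\ell,w)/w$. Equation (\ref{grow}) applies in both directions:
\begin{align}
|E(\ell+x,w)-E(\ell,w)-x\gamma_1(w)|&\le4(w+1)\Delta(\ell),\label{dir1}\\
|E(\ell,w+x)-E(\ell,w)-x\gamma_2(\ell)|&\le4(\ell+1)\Delta(w).\label{dir2}
\end{align}
Divide Eq.~(\ref{dir2}) by $\ell$ and let $\ell\to\infty$. The result is $|\gamma_1(w+x)-\gamma_1(w)-xe|\le4\Delta(w)$. So $\gamma_1(w)-e(w+1)$ is a Cauchy sequence, and its limit $\sigma_1$ satisfies
\begin{equation}
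|\gamma_1(w)-e(w+1)-\sigma_1|\le4\Delta(w).
\label{edge}
\end{equation}
The edge energy $\sigma_2$ is obtained from $\gamma_2$ in the same way.

Define the remainder $\rho$ by
\[
E(\ell,w)=e(\ell+1)(w+1)+\sigma_1(\ell+1)+\sigma_2(w+1)+\rho(\ell,w).
\]
Equations (\ref{dir1}) and (\ref{edge}) give $|\rho(\ell+x,w)-\rho(\ell,w)|\le4(w+1)\Delta(\ell)+4x\Delta(w)$, and likewise in the other direction. Enlarge a square first in one direction and then in the other. Since $\Delta$ is nonincreasing,
\begin{equation}
|\rho(\ell+x,\ell+x)-\rho(\ell,\ell)|\le4(2\ell+3x+2)\Delta(\ell).
\label{rem}
\end{equation}

Now form $E_{3k+1}-2E_{2k+1}+E_{k+1}$, where $E_n=E(n-1,n-1)$. The bulk terms contribute $2ek^2=4\varepsilon k^2$ and the edge terms cancel. We bound the remainders by Eq.~(\ref{rem}) with $x=k$ and $\ell=k,2k$. For $k\ge2$ they contribute at most
\[
4(5k+2)\Delta(k)+4(7k+2)\Delta(2k)\le56\,k\Delta(k).
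\]
Division by $4k^2$ proves Eq.~(\ref{main}).

For periodic boundaries no subtraction is needed. By Eq.~(\ref{ring}), the energy per site of the $L\times L$ torus is within $4\Delta(L/2)/L$ of that of the infinite cylinder of circumference $L$. Apply Eq.~(\ref{ring}) again around this circumference, with $W\to\infty$. It shows that the energy per site of the cylinder is within the same distance of $e$. For even $L\ge4$ and $h=0$, therefore,
\begin{equation}
\left|\frac{E^{\rm per}_L}{2L^2}-\varepsilon\right|\le8\,JS(S+1)\,\frac{\ln^2(12SL^2)+4}{L^2}.
\label{torus}
\end{equation}

Equations (\ref{main}) and (\ref{torus}) hold for all $0\le J_1,J_2\le J$. For $S=1/2$, $J_1=J$ and $J_2=0$ the torus consists of $L$ independent rings. The Bethe ansatz gives each ring the energy $(\frac14-\ln2)JL-\pi^2J/(12L)+o(1/L)$ \cite{WE}. The left side of Eq.~(\ref{torus}) is then asymptotic to $\pi^2J/(24L^2)$. A bound uniform in the couplings can thus improve on the order of Eq.~(\ref{torus}) only by removing the logarithms.

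The estimator (\ref{main}) fits the symmetry adapted scheme of Ref.~\cite{SBO}. Take $J_1=J_2=J$, $h=0$ and $k$ even. All three squares are then centred on a spin and have the symmetry $SU(2)\times D_4$. By the Lieb-Mattis theorem \cite{LM}, the ground state of each square has total spin $S$, and that of the environment of the central spin is a singlet. Their amplitudes are positive after the Marshall sign is removed, and $D_4$ preserves the sublattices, so both belong to the representation $A_1$. Only the lowest eigenvalue in one sector is needed for each square.

The estimator also tolerates truncation of the environment basis at the step where the central spin is attached. The four central bonds have total norm at most $4\kappa$, and their expectation vanishes when the environment is in its singlet ground state. Any truncation that retains this state therefore gives an energy between $E_n$ and $E_n+4\kappa$. It changes the estimator by at most $2\kappa/k^2$, which is less than the bound in Eq.~(\ref{main}).

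We turn to the staggered magnetization. Apply a uniform staggered field $h>0$, which preserves the point group and the total $S^z$. Take any open rectangle or even torus that contains a $(4k+1)\times(4k+1)$ square, $k\ge1$. Let $Q$ be the central block of that square, with $q=(2k+1)^2$ sites, and measure in the ground state
\[
M=\frac1q\sum_{i\in Q}\eta_i\langle S_i^z\rangle .
\]
Let $m(h)$ be the staggered magnetization per site of the infinite lattice, defined as the limit over tori. Whenever $qh\ge\kappa$ (see Appendix E),
\begin{equation}
|M-m(h)|\le\frac{\kappa}{qh}\left[24\ln(96Sq^{3/2})+4\right].
\label{mag}
\end{equation}

The ground-state energy is concave in $h$, so $m(h)$ is nondecreasing. Its limit as $h\downarrow0$ is the spontaneous magnetization $m_s$. Hence $M$ plus the right side of Eq.~(\ref{mag}) is always an upper bound on $m_s$. Moreover,
\begin{equation}
M\to m_s\qquad\text{if}\qquad h\to0\quad\text{and}\quad\frac{qh}{\ln q}\to\infty .
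\label{ms}
\end{equation}
For example, one may use the open square of side $4k+1$ with $h=J(\ln q)^2/q$. The total Zeeman energy then grows only as the square of a logarithm. The surface estimate would require it to exceed the perimeter of the cluster.

\section{Conclusions}

We have supplied the finite-cluster approach to the square-lattice Heisenberg antiferromagnet with estimators whose errors are proved for every spin $S$. The gains are as follows.

(i) The guaranteed error of the energy per bond falls from $O(L^{-1})$ to $O(L^{-2}\ln^2L)$, for open and for periodic clusters. The number of sites in a square cluster that suffices for an accuracy $\delta J$ falls from $O(\delta^{-2})$ to $O(\delta^{-1}\ln^2\delta^{-1})$.

(ii) The energy estimator keeps the full spin and point-group symmetry. It uses only ground-state energies, so it can be combined with any solver that gives these to within $O(J\ln^2L)$.

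(iii) The magnetization of a central block is controlled once $L$ exceeds $(J/h)^{1/2}$ by a logarithmic factor. This is the length set by the magnon gap in spin-wave theory. The known rigorous gap bound gives the longer length $J/h$.

The results have limitations. The constants are large: for $S=1/2$ the right side of Eq.~(\ref{torus}) drops below $J/L$ only for $L$ above a thousand. We report no numerical calculation, and we do not improve the QMC values \cite{Sandvik} or the certified numerical intervals \cite{Wang,Chadha}. We have replaced the single-site estimators of Ref.~\cite{SBO}, and their convergence remains open. Equation (\ref{ms}) carries no rate, because we have no bound on $m(h)-m_s$.

Finally, the $L^{-3}$ law expected for $J_1=J_2$ is still unproved. The example of decoupled chains shows that a proof must use the presence of coupling in both lattice directions, which our argument does not.

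\section*{Appendix A}

The operators $T_i^1=\eta_iS_i^z$, $T_i^2=\eta_iS_i^x$ and $T_i^3=S_i^y$ obey the spin commutation relations. Put $T_i^\pm=T_i^1\pm iT_i^2$. For complex $a_i$ and $b_i$ define
\begin{equation}
H(a,b)=-\sum_{\langle ij\rangle}J_{ij}\left(T_i^1T_j^1+T_i^2T_j^2-T_i^3T_j^3\right)-\frac12\sum_i\left(a_iT_i^++b_iT_i^-\right)
\end{equation}
and $Z(a,b)=\mathrm{Tr}\,e^{-\beta H(a,b)}$. The fields of Sec.~II correspond to $a_i=h_i-ih_i'$ and $b_i=h_i+ih_i'$. We prove the Lee-Yang property in the form
\begin{equation}
Z(a,b)\ne0\qquad\text{if }\mathrm{Re}\,a_i>0\text{ and }\mathrm{Re}\,b_i>0\text{ for all }i.
\label{LY}
\end{equation}

Write each spin as a sum of $2S$ spins one-half, $(T^1,T^2,T^3)=\frac12\sum(\sigma^z,\sigma^x,\sigma^y)$. Then $Z=\mathrm{Tr}\,(\Pi e^{-\beta H})$, where $\Pi$ projects onto the states that are symmetric at each site. Let $|0\rangle$ and $|1\rangle$ be the states with $\sigma^z=1$ and $\sigma^z=-1$. To an operator $K$ assign the polynomial
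\[
p_K(w,z)=\sum_{x,y}\langle x|K|y\rangle\prod_\nu w_\nu^{x_\nu}z_\nu^{y_\nu},
\]
where $\nu$ labels the spins one-half and $x,y$ are strings of zeros and ones. Call $K$ \emph{admissible} if $K=0$, or if $p_K\neq0$ whenever all its variables lie in the open unit disc. By Hurwitz's theorem a limit of admissible operators is admissible.

Suppose $c_0+c_1u+c_2v+c_3uv\ne0$ for $|u|,|v|<1$. Then $c_0\ne0$. Setting $u=v$ and considering the product of the roots gives $|c_3|\le|c_0|$. Hence $c_0+c_3\zeta\ne0$ for $|\zeta|<1$. This is Asano's contraction.

Let $\hat N$ count the spins in the state $|1\rangle$, let $K$ and $K'$ be nonzero and admissible, and let $0<\zeta<1$. Contracting each $z_\nu$ of $p_K$ with the $w_\nu$ of $p_{K'}$ shows that $K\zeta^{\hat N}K'$ is admissible. Letting $\zeta\to1$, we see that $KK'$ is admissible. Contracting each $z_\nu$ with the $w_\nu$ of the same polynomial gives
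\begin{equation}
\mathrm{Tr}\,(K\zeta^{\hat N})\ne0 .
\label{trace}
\end{equation}

We now check three kinds of elementary operators. A spin on which they do not act contributes the nonzero factor $1+w_\nu z_\nu$.

(i) \emph{Bonds.} For two spins one-half, $\frac14(\sigma^z_1\sigma^z_2+\sigma^x_1\sigma^x_2-\sigma^y_1\sigma^y_2)=P-\frac14$, where $P$ projects onto $(|00\rangle+|11\rangle)/\sqrt2$. For $\tau\ge0$ we have $e^{\tau P}=1+2cP$ with $c\ge0$. Its polynomial is
\begin{equation}
(1+w_1z_1)(1+w_2z_2)+c(1+w_1w_2)(1+z_1z_2)
=(1+z_1z_2)(1+w_2z_2)\left[\mu(z_1)+c\mu(w_2)\right],
\label{gate}
\end{equation}
where $\mu(u)=(1+w_1u)/(1+z_2u)$. The image of the unit disc under $\mu$ is a disc or a point, and it does not contain zero. By convexity the square bracket does not vanish.

(ii) \emph{Symmetrizers.} The polynomial of one plus the exchange of two spins is Eq.~(\ref{gate}) with $c=1$ and with $w_2$ and $z_2$ interchanged. So the projector onto the symmetric states of a pair is admissible. Take the product of these projectors over all pairs that share a site. Its powers converge to $\Pi$, which is therefore admissible.

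(iii) \emph{Fields.} A field term of $-H$ is $X=\frac14[(a+b)\sigma^z+i(a-b)\sigma^x]$. The matrix
\[
X^\dagger\sigma^z+\sigma^zX=\tfrac12\left[\mathrm{Re}(a+b)-\mathrm{Re}(a-b)\,\sigma^y\right]
\]
has the positive eigenvalues $\mathrm{Re}\,a$ and $\mathrm{Re}\,b$. For $\psi=e^{\tau X}(|0\rangle+z|1\rangle)$, the quantity $|\psi_0|^2-|\psi_1|^2$ therefore increases with $\tau$. It is positive at $\tau=0$ if $|z|<1$. Hence the polynomial $\psi_0+w\psi_1$ of $e^{\tau X}$ does not vanish for $\tau\ge0$ and $|w|,|z|<1$.

By the Trotter formula, the nonzero operator $K=\Pi e^{-\beta H(a,b)}$ is admissible. As $\zeta\to1$, the left side of Eq.~(\ref{trace}) converges to $Z(a,b)$ locally uniformly. Since $Z>0$ for real $a=b$, Hurwitz's theorem gives Eq.~(\ref{LY}).

\section*{Appendix B}

Here we derive Eq.~(\ref{dom}). By continuity we may assume that all $h_i>0$. In the eigenbasis of the $T^3_i$ the matrices $T_i^\pm$ are real and are transposes of each other. Thus $Z$ is real for real $a,b$, and $Z(a,b)=Z(b,a)$. The exchange term commutes with $\sum_iT_i^3$, so conjugation by $\lambda^{\sum_iT_i^3}$ gives
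\begin{equation}
Z(\lambda a,\lambda^{-1}b)=Z(a,b)\qquad\text{for all complex }\lambda\ne0 .
\label{scale}
\end{equation}

Regard $Z$ as an entire function of one variable $a_i$, with the others fixed. Choosing $\lambda=(1+|a_i|)^{-1/2}$ in Eq.~(\ref{scale}) gives $\ln|Z|\le\text{const}\cdot(1+|a_i|)^{1/2}$. The order of this function is therefore at most $1/2$. Provided it is not identically zero, Hadamard's factorization theorem gives
\begin{equation}
\beta\,\Phi_{a_i}=\sum_n\frac1{a_i-\zeta_n}.
\label{Had}
\end{equation}
Here the $\zeta_n$ are its zeros, and subscripts denote derivatives of $\Phi=\beta^{-1}\ln Z$.

Set all the other variables to their physical values $a_l=b_l=h_l$, with one exception. The exception is either $a_j=h_je^{i\varphi}$ with $j\ne i$, or $b_j=h_je^{-i\varphi}$ with any $j$. In both cases $0\le\varphi<\pi$.

Suppose that $a_i\ne0$ and $0\le\arg a_i<\pi$. Put $\alpha=\frac12\max(\varphi,\arg a_i)<\pi/2$ and $\lambda=e^{-i\alpha}$. Every component of $\lambda a$ and $\lambda^{-1}b$ then has its argument in $[-\alpha,\alpha]$. By Eqs.~(\ref{LY}) and (\ref{scale}), $Z\ne0$. Thus $Z$ does not vanish at $a_i=h_i$, and every zero has $\mathrm{Im}\,\zeta_n\le0$.

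Equation (\ref{Had}) now gives $\mathrm{Im}\,\Phi_{a_i}\le0$ at $a_i=h_i$. Equality holds at $\varphi=0$. Taking the right derivative in $\varphi$ at zero in the two cases, we find at $a=b=h$
\begin{equation}
\Phi_{a_ia_j}\le0,\qquad\Phi_{a_ib_j}\ge0 .
\label{signs}
\end{equation}
The first inequality also holds for $j=i$. Indeed, at $\varphi=0$ the set of zeros is invariant under complex conjugation, so all zeros are real, and $\beta\Phi_{a_ia_i}=-\sum_n(h_i-\zeta_n)^{-2}\le0$.

Finally, $\partial/\partial h_i=\partial_{a_i}+\partial_{b_i}$ and $\partial/\partial h_i'=-i(\partial_{a_i}-\partial_{b_i})$. With the symmetry between $a$ and $b$, this gives
\[
\chi^\parallel_{ij}=2\left(\Phi_{a_ib_j}+\Phi_{a_ia_j}\right),\qquad
\chi^\perp_{ij}=2\left(\Phi_{a_ib_j}-\Phi_{a_ia_j}\right).
\]
Equation (\ref{dom}) follows from Eq.~(\ref{signs}).

\section*{Appendix C}

To derive Eq.~(\ref{twist}) we again take all $h_i>0$. Turn the field at site $i$ by an angle $\theta_i$, so that it couples to $T_i^1\cos\theta_i+T_i^2\sin\theta_i$. Denote the resulting value of $\Phi$ by $\Phi[\theta]$. Its Hessian at $\theta=0$ is
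\[
h_ih_j\chi^\perp_{ij}-\delta_{ij}h_i\langle T_i^1\rangle .
\]
A common rotation of all the fields leaves $\Phi$ unchanged, so each row of the Hessian sums to zero. This is the Ward identity
\begin{equation}
\sum_j\chi^\perp_{ij}h_j=\langle T_i^1\rangle ,
\label{Ward}
\end{equation}
and it implies
\begin{equation}
\frac{d^2}{d\tau^2}\Phi[\tau f]\Big|_{\tau=0}=-\sum_{i<j}h_ih_j\chi^\perp_{ij}(f_i-f_j)^2 .
\label{hess}
\end{equation}

Alternatively, rotate each spin about its third axis so that its field returns to the original direction. With $\theta_{ij}=\theta_i-\theta_j$, this unitary transformation gives the Hamiltonian $H+Y(\theta)$, where
\[
Y(\theta)=\sum_{\langle ij\rangle}J_{ij}\left[(1-\cos\theta_{ij})(T_i^1T_j^1+T_i^2T_j^2)-\sin\theta_{ij}\,(T_i^1T_j^2-T_i^2T_j^1)\right].
\]
The Peierls-Bogoliubov inequality gives $\Phi[\theta]\ge\Phi[0]-\langle Y(\theta)\rangle$, with the average taken in the Gibbs state of $H$. Add the inequalities for $\theta=\tau f$ and $\theta=-\tau f$. The sine terms cancel. For the cosine terms use $1-\cos\theta\le\theta^2/2$ and
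\[
T_i^1T_j^1+T_i^2T_j^2\le\tfrac12\sum_{r=1,2}\left[(T_i^r)^2+(T_j^r)^2\right]\le S(S+1).
\]
We obtain
\[
\Phi[\tau f]+\Phi[-\tau f]-2\Phi[0]\ge-\kappa\tau^2\sum_{\langle ij\rangle}(f_i-f_j)^2 .
\]
Divide by $\tau^2$ and let $\tau\to0$. Comparison with Eq.~(\ref{hess}) proves Eq.~(\ref{twist}).

\section*{Appendix D}

The first estimate in Eq.~(\ref{cut}) follows from $0\le n_A\le2S|A|$. The lower bound in the second is the variational principle. For its upper bound we pin the sites of $A$ one at a time.

Let $i$ be the next site, and work in the subspace selected by the pins already imposed. There the Hamiltonian is
\[
K=K_0+V+(s_++h_i)\,n_i .
\]
The operator $K_0$ does not act on spin $i$. The operator $V$ contains the bonds at $i$, so $\|V\|\le4\kappa$. Let $E'$ be the lowest energy with $n_i=0$. Then $K_0\ge E'-4\kappa$. Consequently the expectation of $K$ in any normalized state with $n_i\ge1$ is at least $E'-8\kappa+s_+\ge E'+16\kappa R$.

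Take any normalized state, and let $u$ be the norm of its component with $n_i\ge1$. Only $V$ connects that component to the one with $n_i=0$. Hence
\[
\langle K\rangle\ge E'+16\kappa Ru^2-8\kappa u\ge E'-\frac{\kappa}{R}.
\]
Each pin thus raises the lowest energy by at most $\kappa/R$. Summing over $A$ completes the proof of Eq.~(\ref{cut}).

\section*{Appendix E}

It remains to derive Eq.~(\ref{mag}). Let $r_i$ be the distance of site $i$ from the centre of $Q$ in the maximum norm. Take $A=Q=\{r_i\le k\}$, and let $B=\{r_i=2k\}$ be a frame of $16k$ sites around it.

Choose $f=0$ on $Q$, $f_i=(r_i-k)/k$ between $Q$ and $B$, and $f=1$ on and outside $B$. There are $4(2r+1)$ bonds between the shells $r$ and $r+1$. Therefore
\[
C(Q,B)\le k^{-2}\sum_{r=k}^{2k-1}4(2r+1)=12 .
\]
Fix $s=2\kappa/(Sq)$ and $R=8kSqh/\kappa$. The assumption $qh\ge\kappa$ ensures $R\ge1$. Put
\[
G(t)=\frac{g(s,t)-g(0,t)}{s}.
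\]
We compare $\langle n_Q\rangle=q(S-M)$ with $G(\infty)$ in three steps.

(i) When all fields are at least $h$, Eqs.~(\ref{dom}) and (\ref{Ward}) give $\sum_{i,j\in Q}|\chi^\parallel_{ij}|\le Sq/h$. This bounds the second derivative of the free energy in $s$. Taylor's formula, followed by $\beta\to\infty$, gives
\[
|G(0)-q(S-M)|\le\frac{sSq}{2h}=\frac\kappa h .
\]
The ground state is unique here, by the Perron-Frobenius theorem in the eigenbasis of the $T_i^3$.

(ii) We have $1+s_+/h=1+192kSq\le96Sq^{3/2}$. Equation (\ref{rect}) and $\ln(1+s/h)\le s/h$ then give
\[
|G(s_+)-G(0)|\le\frac{12\kappa}{h}\ln(96Sq^{3/2}).
\]

(iii) Equation (\ref{cut}), applied to $B$, gives
\[
|G(\infty)-G(s_+)|\le\frac{16k\kappa}{Rs}=\frac\kappa h .
\]

A pinned frame separates its interior from the rest of the cluster, so $G(\infty)$ is the same for all the clusters considered. By (i)--(iii), the values of $M$ in any two of them differ by at most the right side of Eq.~(\ref{mag}).

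On an even torus, $M$ equals the staggered magnetization per site for every allowed $k$. Taking $k$ large shows that these magnetizations form a Cauchy sequence, so their limit $m(h)$ exists. Now fix $k$ and let one of the two clusters be a torus whose size tends to infinity. This proves Eq.~(\ref{mag}).

\end{document}
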